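# A density gap and a finite test for local zeta functions of nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossmann proved that if the local representation zeta functions of two finitely generated nilpotent groups agree on a set of primes of density 1, then they agree for almost all primes, also after local base extension. We replace density 1 by density greater than $1-2^{-2^{O(h)}}$, where $h$ bounds the Hirsch lengths, and show that no threshold independent of $h$ works. We prove that agreement at all primes up to a bound polynomial in the size of the generators implies agreement at every prime. We also determine which sets of primes occur as sets of agreement. The main tool is a Denef formula of doubly exponential size, obtained without resolution of singularities.

## 1. Introduction

Let $G$ be a finitely generated nilpotent group. The series $\zeta_{G,p}(s)$ counts the continuous irreducible complex representations of the pro-$p$ completion $\hat G_p$, up to twisting by one-dimensional representations. Write $h(G)$ and $d(G)$ for the Hirsch lengths of $G$ and $[G,G]$.

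There is a nilpotent Lie ring $\Lambda$, free of rank $h(G)$, with $\hat G_p=\exp(\Lambda\otimes\mathbb Z_p)$ for almost all $p$. For a finite extension $K/\mathbb Q_p$, let $\zeta_{G,K}$ be the corresponding zeta function of $\exp(\Lambda\otimes\mathcal O_K)$. "Almost all" means all but finitely many, and densities are natural densities.

### Previous results

Rossmann [Ro15] proved that if $\zeta_{G_1,p}=\zeta_{G_2,p}$ on a set of density 1, then $\zeta_{G_1,K}=\zeta_{G_2,K}$ for almost all $p$ and all $K/\mathbb Q_p$. This follows from his Theorem 3.2 on formulae of Denef type. The same hypothesis appears in [Ro22], and I know of no published weakening of it for these zeta functions.

Density gaps are known for $\ell$-adic representations (Rajan [Ra98]) and for point counts (Serre [Se12, Ch. 6]). Serre's gap is $1/B^2$, where $B$ is a sum of Betti numbers. To apply such results to groups, one must control the varieties in a Denef formula. These usually come from resolution of singularities. The known effective bounds for resolution in dimension $n$ lie in the Grzegorczyk class $\mathcal E^{n+3}$ [BGMW], and give no elementary bound in $n$.

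### New results

**Theorem A (density gap).** There is an absolute constant $C$ with the following property. Let $G_1,G_2$ be finitely generated nilpotent groups with $h(G_i)\le h$ and $d(G_i)\le d$, where $h,d\ge1$. The set of primes with $\zeta_{G_1,p}\ne\zeta_{G_2,p}$ has a rational density $\delta$, and either

1. $\zeta_{G_1,K}=\zeta_{G_2,K}$ for almost all $p$ and all finite $K/\mathbb Q_p$, or
2. $\delta\ge(2h)^{-C^d}$.

Thus agreement on a set of upper density greater than $1-(2h)^{-C^d}$ gives Rossmann's conclusion.

**Theorem B (finite test).** For each $m$ there is a constant $A(m)$ with the following property. Let $G_1,G_2$ be generated by upper unitriangular integer $m\times m$ matrices with entries of absolute value at most $M$, where $M\ge2$. Suppose that $\zeta_{G_1,p}=\zeta_{G_2,p}$ for all $p\le M^{A(m)}$. Then this equality holds for **every** prime $p$, and alternative 1 of Theorem A holds.

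Every torsion-free finitely generated nilpotent group has such a matrix representation. Already for $m=4$, the primes below $M$ do not suffice.

**Theorem C (sets of agreement).**

(a) Up to finite sets, the sets $\{p:\zeta_{G_1,p}=\zeta_{G_2,p}\}$ are exactly the sets $\{p:\#V(\mathbb F_p)=\#V'(\mathbb F_p)\}$, where $V,V'$ are smooth projective $\mathbb Q$-varieties of the same pure dimension. Each is realised by torsion-free groups of class 2 and equal Hirsch length.

(b) For every $n\ge1$ there is such a pair of Hirsch length $5n+2$ with $\delta=2^{-n}$. For every $m\ge2$ there is such a pair of Hirsch length $2m+3$ with $d(G_i)=2$ and $\delta=1/m$.

For fixed $d\ge2$, the polynomial dependence on $h$ in Theorem A is therefore of the right form. If $\varepsilon(h)$ is the infimum of the positive values of $\delta$ in Hirsch length at most $h$, then for $h\ge7$,
$$2^{-2^{O(h)}}\le\varepsilon(h)\le2^{-\lfloor(h-2)/5\rfloor}.$$
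I do not determine the true order of $\varepsilon(h)$.

Section 2 gives the sharp density threshold in Rossmann's abstract theorem. Section 3 proves the small Denef formula. Section 4 proves Theorems A and B and their analogues for subobject zeta functions. Section 5 proves Theorem C.

### Notation

Varieties may be reducible or empty. For a $\mathbb Q$-variety $V$, put
$$b(V)=\sum_j\dim H^j_c(V_{\bar{\mathbb Q}},\mathbb Q_2).$$
If this cohomology is unramified at $p$, let $N_V(p^f)$ be the alternating trace on it of the $f$-th power of geometric Frobenius. For any integral model, $N_V(p^f)=\#V(\mathbb F_{p^f})$ for almost all $p$ and all $f\geq1$ [Se12, Ch. 4].

A $p$-adic field $K$ has uniformiser $\pi$, valuation $v$ with $v(\pi)=1$, and residue field $\mathbb F_q$. Haar measure $\mu$ gives $\mathcal O_K^n$ measure 1.

## 2. The sharp threshold for formulae of Denef type

Let $k$ be a number field and $V_1,\dots,V_r$ separated schemes of finite type over its ring of integers. Let $W_i\in\mathbb Q(X,Y_1,\dots,Y_m)$ be regular at $(q,\mathbf Y)$ for all integers $q>1$.

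Let $\rho$ be the Galois representation on $\bigoplus_{i,j}H^j_c(V_{i,\bar k},\mathbb Q_2)$. Let $R$ be the dimension of the linear span of its image. Then $R\le\sum_i b(V_i)^2$.

**Proposition 2.1.** The set of finite places $w$ of $k$ at which
$$\sum_i\#V_i(\mathbb F_{q_w^f})\,W_i(q_w^f,\mathbf Y)=0\tag{2.1}$$
fails for $f=1$ has a rational density $\delta$. Either (2.1) holds for almost all $w$ and all $f\ge1$, or $\delta\ge1/R$.

The bound does not depend on the $W_i$. It is attained for every $R\geq1$: take $r=1$, $W_1=1$, and the ring of integers of a Galois extension of $k$ of degree $R$.

*Proof.* Let $\chi$ be the $2$-adic character with $\chi(\mathrm{Fr}_w)=q_w$, and let $\tau_i$ be the alternating trace on the cohomology of $V_i$. Clear denominators and compare coefficients in $\mathbf Y$. For almost all $w$, equation (2.1) becomes the vanishing at $\mathrm{Fr}_w^f$ of finitely many functions
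$$\alpha_j=\sum_i u_{ij}(\chi)\tau_i,\qquad u_{ij}\in\mathbb Z[X].\tag{2.2}$$
These are regular class functions on the Zariski closure $\mathcal G$ of the image of $\rho\oplus\chi$.

We use the algebraic Chebotarev theorem ([Ra98, Thm 3], based on [Se81]). It says that the density of places whose Frobenius lies in a closed conjugation-stable subset of $\mathcal G$ is the proportion of components contained in that subset. Hence $\delta=|\Sigma|/|\pi_0(\mathcal G)|$, where $\Sigma$ is the set of components on which some $\alpha_j$ is not identically zero. If $\Sigma$ is empty, the first alternative holds.

Otherwise fix $\alpha=\alpha_j\ne0$ and work over $\bar{\mathbb Q}_2$. Since $\chi$ has infinite image, $\chi(\mathcal G^\circ)=\mathbb G_m$. So $\ker\chi$ meets every component. For $a\in\ker\chi$, the translate
$$g\longmapsto\alpha(ag)=\sum_i u_{ij}(\chi(g))\,\tau_i(ag)$$
depends linearly on $\rho(a)$. The span of these translates therefore has a basis consisting of at most $R$ of them.

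On every component some translate is nonzero, and hence so is some member of this basis. Each translate is nonzero on at most $|\Sigma|$ components. Thus $|\pi_0(\mathcal G)|\le R|\Sigma|$. ∎

The last step adapts the translation proof of the uncertainty inequality for finite groups; compare [Me92].

## 3. A Denef formula of doubly exponential size

Let $g=(g_1,\dots,g_t)$ be nonconstant polynomials in $\mathbb Z[x_1,\dots,x_n]$. Suppose that their degrees sum to at most $D$ and that their coefficients have absolute value at most $M$, where $D,M\ge2$.

Let $\Omega\subset\mathbb R^t$ be a finite disjoint union of relatively open rational polyhedral cones. Let $\lambda,\kappa:\Omega\to\mathbb R$ be linear with integer coefficients on each cone, with $\kappa\ge0$. Put
$$Z_K(s)=\int_{\{x\in K^n:\ v(g(x))\in\Omega\}}q^{\lambda(v(g(x)))-s\kappa(v(g(x)))}\,dx.$$
Assume that this converges for large real $s$ whenever the residue characteristic is large.

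Call $W(X,Y)$ *admissible* if it is an element of $\mathbb Z[X^{\pm1},Y]$ divided by a product of factors $1-X^aY^b$ with $b\ge0$ and $(a,b)\ne(0,0)$.

**Theorem D.** There are $\mathbb Q$-varieties $V_1,\dots,V_r$, admissible functions $W_1,\dots,W_r$ and an even squarefree integer $\Delta$ with the following properties.

1. The cohomology of each $V_i$ is unramified outside $\Delta$. For all $p\nmid\Delta$ and all finite $K/\mathbb Q_p$,
$$Z_K(s)=\sum_iN_{V_i}(q)\,W_i(q,q^{-s}).$$
2. $\sum_i b(V_i)^2\le D^{C_0^{\,n}}$, where $C_0$ is an absolute constant.
3. $\Delta\le M^{c(n,D)}$, and the $W_i$ lie in a finite set depending only on $n,D,\Omega,\lambda,\kappa$.

We enlarge $g$ by derivatives and iterated discriminants. The derivatives play the role they have in Thom's lemma and in the cell decompositions of Cohen, Denef and Pas [Pa89]. The discriminants are used as in Jung's method and Collins's cylindrical decomposition. The $V_i$ will be initial degenerations, as in Tevelev's theory of schön varieties [Te07].

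### 3.1. The enlarged family

For $f$ monic of degree $m\ge1$ in a variable $y$, put $f^\flat=m^{-1}\partial f/\partial y$. Set $E=D^{4^n}$.

**Lemma 3.1.** After a change of variables in $\mathrm{GL}_n(\mathbb Z)$, there are finite nonempty sets $F_i\subset\mathbb Q[x_1,\dots,x_i]$, for $1\le i\le n$, such that:

- each $f\in F_i$ is monic in $x_i$, satisfies $\deg_{x_i}f=\deg f\ge1$, and has $f^\flat\in F_i\cup\{1\}$;
- if $P_i$ is the monic squarefree part of $\prod_{f\in F_i}f$, then $\operatorname{disc}_{x_i}P_i$ is a nonzero constant times an element of $F_{i-1}\cup\{1\}$, where $F_0=\emptyset$;
- each $g_j$ is a constant multiple of an element of $F_n$;
- the degrees of the elements of $F=\bigcup_iF_i$ sum to at most $E$.

*Proof.* A substitution $x_j\mapsto x_j+c_jx_n$ for $j<n$, with suitable integers $0\le c_j\le D$, makes each member of $g$ contain the power of $x_n$ of its own total degree. Make these polynomials monic and adjoin their nonconstant iterates under $\flat$. This gives $F_n$, with degree sum at most $D^2$.

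The discriminant of $P_n$ has degree at most $D^4$. Repeat the construction in $x_1,\dots,x_{n-1}$ with this discriminant, or with $x_{n-1}$ if it is constant. The total degree sum is at most $\sum_iD^{2\cdot4^{n-i}}\le E$. ∎

Each $F_i$ contains a polynomial of degree one that is monic in $x_i$. So $x\mapsto(f(x))_{f\in F}$ embeds $U=\{\prod_{f\in F}f\ne0\}$ as a closed subvariety of the torus $\mathbb G_m^F$.

For $\gamma\in\mathbb R^F$, set $\gamma_{f^\flat}=0$ when $f^\flat=1$, and define
$$r_i(\gamma)=\max_{f\in F_i}(\gamma_f-\gamma_{f^\flat}),\qquad r(\gamma)=\sum_ir_i(\gamma).$$

### 3.2. Prescribing leading terms

Let $K$ have residue characteristic $p>E$. Let $\mathfrak m$ be the maximal ideal of the valuation ring of $\bar K$. For $c'\ne0$, write $c\sim c'$ if $c\in c'(1+\mathfrak m)$.

**Lemma 3.2.** Let $\mathcal F\subset\bar K[y]$ be a finite nonempty set of monic polynomials of positive degrees less than $p$, with $f^\flat\in\mathcal F\cup\{1\}$ for all $f\in\mathcal F$. Let $b$ be a root of none of them, and put $r=\max_f\bigl(v(f(b))-v(f^\flat(b))\bigr)$. Then
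$$\{y:f(y)\sim f(b)\text{ for all }f\in\mathcal F\}=\{y:v(y-b)>r\}.$$
Any $f$ attaining the maximum maps this disc bijectively onto $f(b)(1+\mathfrak m)$.

*Proof.* For $f$ of degree $m$, let $f_j$ be the value at $b$ of its $j$-th iterate under $\flat$. Then
$$f(b+z)=\sum_j\binom mjf_jz^j.$$
The binomial coefficients are units, and $v(f_j)\ge v(f_0)-jr$. So $v(z)>r$ implies $f(b+z)\sim f(b)$.

If $v(z)\le r$, choose $f$ of least degree with $v(z)\le v(f_0)-v(f_1)$. By minimality, $v(f_jz^j)$ is strictly increasing for $j\ge1$. Hence $v(f(b+z)-f(b))=v(f_1z)\le v(f_0)$, and $f(b+z)\not\sim f(b)$.

Finally, let $f$ attain the maximum and let $v(c)=r$. The polynomial $f(b+cz)/f(b)$ has integral coefficients, constant term 1 and unit linear coefficient. By Hensel's lemma it maps $\mathfrak m$ bijectively onto $1+\mathfrak m$. ∎

For $a\in U(\bar K)$, put $\gamma=(v(f(a)))_f$ and
$$B_i(a)=\{x\in\bar K^i:f(x)\sim f(a)\text{ for all }f\in F_1\cup\dots\cup F_i\}.$$

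**Lemma 3.3.** The projection $B_i(a)\to B_{i-1}(a)$ is surjective. Each fibre is a disc of the form $\{y:v(y-b)>r_i(\gamma)\}$.

*Proof.* By Lemma 3.2, every nonempty fibre has this form. We prove by induction that there are a finite extension $L/K$ and a tuple $\phi=(\phi_1,\dots,\phi_i)$, with $\phi_j\in\mathcal O_L[[z_1,\dots,z_j]][1/p]$, such that
$$\phi(0)=(a_1,\dots,a_i),\qquad\phi(\mathfrak m^i)=B_i(a),\qquad f(\phi)\in f(a)(1+\mathfrak z)$$
for all $f\in F_1\cup\dots\cup F_i$. Here $\mathfrak z=(z_1,\dots,z_i)\mathcal O_L[[z_1,\dots,z_i]]$. We take $L$ to contain the coordinates of $a$. The case $i=0$ is empty.

Let $\phi'$ be the tuple for $i-1$, and put $A=\mathcal O_L[[z_1,\dots,z_{i-1}]]$. The discriminant of $P_i(\phi',y)$ is a unit of $A[1/p]$. This polynomial therefore defines a finite étale cover of $\operatorname{Spec}A[1/p]$. Its Galois group has order prime to $p$, because its degree is less than $p$.

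Abhyankar's lemma [SGA1, XIII, 5.2] says that such a tame cover extends to a finite étale cover of $\operatorname{Spec}A$ after adjoining a root of the uniformiser of $L$. Since $A$ is complete, a further unramified extension of $L$ splits it. So, after enlarging $L$,
$$P_i(\phi',y)=\prod_j(y-\theta_j),\qquad\theta_j\in A[1/p].$$
The differences of distinct roots divide the discriminant, so they are units. Every unit $u$ of $A[1/p]$ is a power of the uniformiser times a unit of $A$. Thus $u\in u(0)(1+\mathfrak z)$.

Number the roots so that $\theta_1(0)$ is nearest to $a_i$. Put $c_j=a_i-\theta_j(0)\ne0$ and define
$$\phi_i=\theta_1+c_1(1+z_i).$$
Both $|c_1|$ and $|\theta_1(0)-\theta_j(0)|$ are at most $|c_j|$. Hence $\phi_i-\theta_j\in c_j(1+\mathfrak z)$ for all $j$. For $f\in F_i$, the polynomial $f(\phi',y)$ is a product of powers of the $y-\theta_j$. So $f(\phi)\in f(a)(1+\mathfrak z)$.

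For $z'\in\mathfrak m^{i-1}$, the fibre over $\phi'(z')$ therefore contains $\theta_1(z')+c_1(1+\mathfrak m)$. The fibre is a disc and omits the root $\theta_1(z')$, so it equals this set. This proves surjectivity and completes the induction. ∎

### 3.3. A volume formula

Let $I\subset\mathbb Q[u_f^{\pm1}:f\in F]$ be the ideal of $U$. Let $J\subset\mathbb Q[u_0,(u_f)]$ be the homogeneous ideal of its projective closure, which has dimension $n$ and degree at most $E^n$.

For $\gamma\in\mathbb R^F$, let $\mathrm{in}_\gamma$ select the terms of least $\gamma$-weight, with $u_0$ of weight 0. Let $T_\gamma\subset\mathbb G_m^F$ be the reduced variety defined by $\mathrm{in}_\gamma I$. We use the following standard facts [MS15, Chs. 2–3].

- The ideal $J$ has finitely many reduced Gröbner bases. The $\gamma$-initial forms of a basis for an order refining $\gamma$ generate $\mathrm{in}_\gamma J$.
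- The projective variety $\overline T_\gamma$ defined by $\mathrm{in}_\gamma J$ has pure dimension $n$ and degree at most $E^n$. Its intersection with the torus is $T_\gamma$.
- For any $w$ and all small $\epsilon>0$, we have $\mathrm{in}_{\gamma+\epsilon w}I=\mathrm{in}_w\mathrm{in}_\gamma I$.

Let $\Delta_0$ be the least common denominator of all the reduced Gröbner bases. The initial forms just mentioned define a scheme $\mathcal T_\gamma$ in the torus over $\mathbb Z[1/\Delta_0]$. Its reduced generic fibre is $T_\gamma$.

Let $\gamma$ be integral, and let $K$ be either $\mathbb C((\pi))$ or a $p$-adic field with $p\nmid\Delta_0$. Then:

> $(*)$ The points of $\mathcal T_\gamma$ over the algebraic closure of the residue field are exactly the reductions of $(\pi^{-\gamma_f}f(a))_f$, for $a\in U(\bar K)$ with $v(f(a))=\gamma_f$ for all $f$.

To see this, substitute $\pi^{\gamma_f}u_f$ for $u_f$ in the Gröbner basis and make its members monic again. The result is a monic Gröbner basis with coefficients in $\mathcal O_K$, and it reduces to the initial forms. Its quotient ring is free over $\mathcal O_K$ on the standard monomials. It thus defines a flat projective model of the rescaled closure of $U$. By flatness, every point of the special fibre lifts over a finite extension of $K$. This proves $(*)$.

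**Lemma 3.4.** If $p>E$ and $p\nmid\Delta_0$, then for every $\gamma\in\mathbb Z^F$,
$$\mu\{x\in K^n:v(f(x))=\gamma_f\text{ for all }f\in F\}=\#\mathcal T_\gamma(\mathbb F_q)\,q^{-n-r(\gamma)}.$$

*Proof.* Reduction maps the set on the left to $\mathcal T_\gamma(\mathbb F_q)$. Fix a point $\xi$ of the latter, and lift its coordinates to $\tilde\xi_f\in\mathcal O_K^\times$. By $(*)$, its preimage is $B_n(a)\cap K^n$ for some $a\in U(\bar K)$.

Let $x'\in B_{i-1}(a)\cap K^{i-1}$. By Lemma 3.3, the fibre over $x'$ is a nonempty disc. It is stable under $\mathrm{Gal}(\bar K/K)$, since the $\tilde\xi_f$ lie in $K$. Choose $f\in F_i$ attaining $r_i(\gamma)$. By Lemma 3.2, the disc contains exactly one $y$ with $f(x',y)=\pi^{\gamma_f}\tilde\xi_f$. Uniqueness forces $y\in K$.

The $K$-points of the disc are therefore $y+\pi^{r_i(\gamma)+1}\mathcal O_K$. By Fubini's theorem, the preimage of $\xi$ has measure $q^{-n-r(\gamma)}$. ∎

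### 3.4. Counting the degenerations

In this subsection all implied constants are absolute. Let $\mathcal A$ be the set of nonzero vectors in $\mathbb Z^F$ with at most $n+1$ nonzero entries, each of absolute value at most $E^n$. Since $|F|\le E$, we have $|\mathcal A|\le E^{O(n^2)}$. A *cell* is a relatively open cone of the hyperplane arrangement $\{a^\perp:a\in\mathcal A\}$.

**Lemma 3.5.**

(i) $T_\gamma$ depends only on the cell $\sigma$ containing $\gamma$. Denote it by $T_\sigma$.

(ii) At most $E^{O(n^3)}$ cells have $T_\sigma\ne\emptyset$.

(iii) $b(T_\sigma)\le E^{O(n^2)}$.

*Proof.* (i) Any $n+1$ elements of $F$ satisfy a nonzero polynomial relation of degree at most $E^n$. Indeed, the closure of their image has dimension at most $n$ and degree at most $E^n$. Fix one relation for each such subset.

Differences of exponent vectors in a relation belong to $\mathcal A$. So the initial forms of the relations are constant on $\sigma$. Let $Z_\sigma$ be their common zero set in the torus. It contains $T_\gamma$ for every $\gamma\in\sigma$. It has dimension at most $n$, because any $n+1$ coordinates are algebraically dependent on it.

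The initial forms are homogeneous for every weight in the span of $\sigma$. The subtorus corresponding to this span therefore preserves $Z_\sigma$. Being connected, it preserves each geometric irreducible component. Now $T_\gamma$ is empty or of pure dimension $n$, so it is a union of such components and is also preserved.

It follows that $\mathrm{in}_w\sqrt{\mathrm{in}_\gamma I}=\sqrt{\mathrm{in}_\gamma I}$ for $w$ in the span of $\sigma$. An ideal and its radical have initial ideals with the same zero set. Hence $T_{\gamma+\epsilon w}=T_\gamma$ for small $\epsilon>0$. So $T_\gamma$ is locally constant on every segment in $\sigma$, and thus constant on $\sigma$.

(ii) In each such cell choose an integral $\gamma$. By $(*)$, there is a vector $x$ of complex Puiseux series in $\pi$ with $v(f(x))=\gamma_f$ for all $f$. Its real and imaginary parts give $2n$ coordinates in the real closed field of real Puiseux series, where $\pi$ is a positive infinitesimal.

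Write $a\in\mathcal A$ as $a^+-a^-$ with $a^\pm\ge0$ of disjoint support. Consider
$$\pi\prod_f\bigl(f(x)\overline{f(x)}\bigr)^{a_f^-}-\prod_f\bigl(f(x)\overline{f(x)}\bigr)^{a_f^+}.$$
This is a polynomial of degree at most $2E^{n+1}$ in the $2n$ real coordinates. Comparing valuations shows that it is positive if $\langle a,\gamma\rangle>0$ and negative otherwise. Since $\mathcal A=-\mathcal A$, these signs determine the cell.

By Warren's theorem [Wa68], $N$ real polynomials of degree at most $e$ in $k$ variables take at most $(O(Ne))^k$ strict sign patterns. By Tarski's principle, this holds over every real closed field. The bound follows.

(iii) Both $\overline T_\gamma$ and $\overline T_\gamma\setminus T_\gamma$ are projective of dimension at most $n$. By Bézout's inequality, the degrees of the components of either one sum to at most $e=(E+1)E^n$.

A general linear map to $\mathbb P^{2n+1}$ is defined and injective on either set, so it is a homeomorphism onto the image. The image is cut out set-theoretically by forms of degree at most $e$. By Milnor's bound [Mi64], a complex projective set in $\mathbb P^k$ defined in degree at most $e$ has total Betti number at most $(2e)^{O(k)}$. The long exact sequence for compactly supported cohomology, together with the comparison theorem, gives (iii). ∎

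### 3.5. The excluded primes

In this subsection "bounded" and $O(1)$ refer to constants depending only on $n$ and $D$. Call a rational number *small* if its numerator and denominator have absolute value at most $M^{O(1)}$.

The coefficients of the elements of $F$ are small. Their construction uses boundedly many substitutions, derivatives, determinants and passages to factors, all in bounded degree.

The image of $\mathbb A^n$ in $\mathbb A^F$ has an ideal generated in bounded degree, since $x$ is an affine-linear function of $(f(x))_f$. The degrees in a reduced Gröbner basis are bounded in terms of the number of variables and the degrees of the generators [Du90]. Homogenising a basis for a degree order shows that $J$ is generated in bounded degree. So all reduced Gröbner bases of $J$ have bounded degree, and there are boundedly many of them.

Their elements of degree $j$ are rows of a reduced echelon form of the graded piece $J_j$. This piece is the kernel of the substitution $u_0\mapsto1$, $u_f\mapsto f$. By Cramer's rule, the coefficients are small.

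Consequently $\Delta_0$ is small, and there are boundedly many schemes $\mathcal T_\gamma$. Each is the fibre, at a small integer point $c$, of a universal family $\varpi:\mathcal X\to\mathbb A^N_{\mathbb Z[1/2]}$. This family parametrises systems of boundedly many equations of bounded degree in the torus.

The sheaves $R^j\varpi_!\mathbb Q_2$ are constructible and commute with base change. Fix a finite stratification on which they are lisse. Write each stratum as $Z\setminus Z'$ with $Z,Z'$ closed, and fix integer equations for $Z'$.

If the rational point $c$ lies in $Z\setminus Z'$, one of these equations $\psi$ has $\psi(c)\ne0$. The integer $\psi(c)$ is small, and $c$ maps $\operatorname{Spec}\mathbb Z[1/(2\psi(c))]$ into the stratum. Thus, for $p\nmid2\Delta_0\psi(c)$, the cohomology of $T_\gamma$ is unramified at $p$, and the trace formula gives
$$\#\mathcal T_\gamma(\mathbb F_{p^f})=N_{T_\gamma}(p^f)\qquad(f\ge1).\tag{3.1}$$

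Let $\Delta$ be the product of the primes that are at most $E$, or divide $\Delta_0$, or divide one of the $\psi(c)$, or divide one of the leading coefficients removed from the $g_j$ in Lemma 3.1. Then $\Delta\le M^{O(1)}$.

### 3.6. Proof of Theorem D

For $p\nmid\Delta$, the vector $v(g(x))$ consists of certain coordinates of $\gamma=(v(f(x)))_f$. Denote it by $\gamma_g$. The complement of $U(K)$ has measure zero. So Lemma 3.4, Lemma 3.5(i) and (3.1) give
$$Z_K(s)=\sum_{\sigma:\,T_\sigma\ne\emptyset}N_{T_\sigma}(q)\,W_\sigma(q,q^{-s}),$$
where
$$W_\sigma=\sum_{\gamma\in\sigma\cap\mathbb Z^F,\ \gamma_g\in\Omega}X^{\lambda(\gamma_g)-n-r(\gamma)}\,Y^{\kappa(\gamma_g)}.$$

Each of these series converges at $(q,q^{-s})$ for some $q$ and all large $s$. To see this, choose $K$ of large residue characteristic with $N_{T_\sigma}(q)>0$, and note that all terms are nonnegative.

Subdivide the range of summation into relatively open simplicial cones on which $\lambda$, $\kappa$ and $r$ are linear. Each cone contributes a rational function with one denominator factor $1-X^aY^b$ for each ray. Convergence says that $b>0$, or that $b=0$ and $a<0$. This condition is independent of $q$, and it shows that $W_\sigma$ is admissible. This proves part 1.

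By Lemma 3.5,
$$\sum_\sigma b(T_\sigma)^2\le E^{O(n^3)}=D^{O(n^34^n)},$$
which proves part 2.

Finally, given $n,D,\Omega,\lambda,\kappa$, the function $W_\sigma$ depends only on the index sets $F_i$, the map $\flat$, the positions of the $g_j$, and the cell $\sigma$. There are finitely many possibilities for these data. Together with §3.5, this proves part 3. ∎

## 4. Proofs of Theorems A and B

Let $\Lambda$ be a nilpotent Lie ring of class $c$, free over $\mathbb Z$, with $[\Lambda,\Lambda]\subset c!\Lambda$. Replacing $\Lambda$ by $c!\Lambda$ achieves this and changes nothing at primes $p>c$.

Choose bases $(e_i)$ of $\Lambda$ and $(f_1,\dots,f_d)$ of $[\Lambda,\Lambda]$. For $x\in\operatorname{Hom}([\Lambda,\Lambda],K)=K^d$, put
$$\mathcal R(x)=(x[e_i,e_j])_{i,j},\qquad\mathcal S(x)=(x[e_i,f_j])_{i,j}.$$
Let $\mathrm P(x)$ be the largest absolute value of a principal Pfaffian of $\mathcal R(x)$. Let $\mathrm S(x)$ be the largest absolute value of a minor of $\mathcal S(x)$. In both cases include the empty one, which equals 1.

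For odd $p$, the zeta function of $\exp(\Lambda\otimes\mathcal O_K)$ is
$$\int_{K^d}\mathrm P(x)^{-s}\,\mathrm S(x)^{-1}\,dx.\tag{4.1}$$
This is a rewriting of [SV14, Prop. 2.9]. That result expresses the zeta function as the sum of
$$q^{-s\sum_i(N-a_i)-\sum_i(N-c_i)}$$
over $N\ge0$ and primitive $y\in(\mathcal O_K/\pi^N)^d$. The $a_i$ (one for each pair) and the $c_i$ are the exponents of the elementary divisors of $\mathcal R(y)$ and $\mathcal S(y)$, truncated at $N$. Substituting $x=\pi^{-N}y$ gives (4.1).

The integral (4.1) is of the type in Theorem D. It converges for large $s$ and large $p$ by [SV14, Thm A]. If $d=0$, the zeta function is 1.

**Proof of Theorem A.** The Pfaffians of a given size are forms of equal degree in at most $d$ variables. By Noether normalisation, the graded algebra they generate is integral over the subalgebra generated by at most $d$ integer linear combinations of them.

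For almost all $p$, the homogeneous equations of integral dependence have $p$-integral coefficients. At every $x$, the largest absolute value of the Pfaffians then equals that of these combinations. The same argument applies to the minors of each size.

We may assume $d\le h$. For almost all $p$, the integral (4.1) is now defined by polynomials with degree sum at most $2h^3$. Theorem D gives a formula for $\zeta_{G_1,K}-\zeta_{G_2,K}$ with
$$\sum_ib(V_i)^2\le2(2h^3)^{C_0^{\,d}}\le(2h)^{C^d}.$$
Proposition 2.1 finishes the proof. ∎

**Proof of Theorem B.** Here $O(1)$ depends only on $m$. For either group, take the Lie ring generated by the integer matrices $m!\log g$, where $g$ runs through the generators. Let $\Lambda$ be $m!$ times this ring. For $p>m$, the Lazard correspondence identifies $\exp(\Lambda\otimes\mathbb Z_p)$ with the $p$-adic closure of the group, which is its pro-$p$ completion.

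The lattices $\Lambda$ and $[\Lambda,\Lambda]$ are spanned by integer matrices of size $M^{O(1)}$, so they have bases of that size. By Cramer's rule, the Pfaffians and minors in (4.1) have coefficients of size $M^{O(1)}$.

Apply Theorem D to both groups, using all these polynomials. We obtain a formula for $\zeta_{G_1,K}-\zeta_{G_2,K}$, valid outside an even squarefree $\Delta\le M^{O(1)}$. We include all primes $p\le m$ in $\Delta$.

By parts 2 and 3 of Theorem D, the representation $\rho$ of §2 has bounded dimension, and the polynomials $u_{ij}$ in (2.2) have degree at most some $e=O(1)$. Each $\alpha_j$ is therefore a class function and a linear function of
$$\rho'=\bigoplus_{k=0}^e\chi^k\otimes\rho.$$
This representation has bounded dimension and is unramified outside $\Delta$.

We now use Faltings's argument [Fa83]. The $\mathbb Z_2$-span $\mathcal B$ of the image of $\rho'$ is a ring, free of bounded rank over $\mathbb Z_2$. Let $L$ be the compositum of $\mathbb Q(\sqrt\Delta)$ and the field cut out by the homomorphism from the Galois group to $(\mathcal B/2\mathcal B)^\times$. Then $L/\mathbb Q$ is Galois of bounded degree and is ramified exactly at the primes dividing $\Delta$. Hence $|\operatorname{disc}L|\le\Delta^{O(1)}$.

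By [LMO79, Thm 1.1], every conjugacy class of $\mathrm{Gal}(L/\mathbb Q)$ is the Frobenius class of an unramified prime $p\le2|\operatorname{disc}L|^{A_1}$, with $A_1$ absolute. Choose $A(m)$ so that $M^{A(m)}$ exceeds both this bound and $\Delta$.

The Frobenius elements at the primes $p\le M^{A(m)}$ with $p\nmid\Delta$, together with their conjugates, then cover the image of the Galois group in $\mathcal B/2\mathcal B$. By Nakayama's lemma they span $\mathcal B$. By hypothesis every $\alpha_j$ vanishes on them, so every $\alpha_j$ vanishes identically.

Thus $\zeta_{G_1,K}=\zeta_{G_2,K}$ for all $p\nmid\Delta$ and all $K/\mathbb Q_p$. The primes dividing $\Delta$ are less than $M^{A(m)}$, so $\zeta_{G_1,p}=\zeta_{G_2,p}$ holds for them by hypothesis. ∎

**The dependence on $M$ is necessary.** Let $H_t$ be generated by the $4\times4$ matrices $1+e_{12}$, $1+e_{24}$, $1+te_{13}$ and $1+e_{34}$. For a prime $t\ge5$, the groups $H_t$ and $H_1$ have the same pro-$p$ completion for every $p\ne t$. In (4.1), the integrand for $H_t$ is $\max(1,|x|)^{-s}\max(1,|tx|)^{-s}$. So at $p=t$, the coefficient of $t^{-s}$ is $t-1$ for $H_t$ and $0$ for $H_1$.

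**Corollary 4.1.** Consider the subring zeta functions, or the ideal zeta functions, of two possibly non-associative rings that are additively free of rank at most $h$. The dichotomy of Theorem A holds with $\delta\ge2^{-2^{O(h^2)}}$, where base extension means counting $\mathcal O_K$-subalgebras or ideals. Theorem B holds with $M$ bounding the structure constants and with exponent depending only on $h$. The same density gap holds for the subgroup and normal subgroup zeta functions of nilpotent groups of Hirsch length at most $h$.

*Proof.* By [dSG00, §5], the local zeta function of a ring of rank $h$ is
$$(1-q^{-1})^{-h}\int\prod_i|x_{ii}|^{s-i}\,dx.$$
The integral is over the upper triangular matrices over $\mathcal O_K$ whose rows span a subalgebra or ideal. By Cramer's rule, this condition says that $\det x$ divides the values of $O(h^3)$ polynomials of degree at most $h+1$. Their coefficients are linear in the structure constants.

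So Theorem D applies with $n=h(h+1)/2$ and $D=O(h^4)$, and the two proofs above go through. For almost all $p$, the subgroup and normal subgroup zeta functions of a nilpotent group are the subring and ideal zeta functions of its Lie ring [GSS88, Thm 4.1]. ∎

## 5. Proof of Theorem C

### 5.1. From varieties to groups

Groups of class 2 are known to encode certain Pfaffian hypersurfaces [OV15]. Combinations of their class numbers encode arbitrary point counts modulo powers of $q$ [Ro22]. We need a single group whose zeta function involves one prescribed variety and no other.

Let $A_0(y)$ be a matrix with $m\ge2$ columns whose entries are integer linear forms in $y_1,\dots,y_d$. Assume that the entries span all linear forms. Assume also that there is a vector $z(y)$ of integer forms of equal degree such that, for every $y\ne0$ over every field, $z(y)$ is a basis of $\ker A_0(y)$.

Append rows $L_1(y),\dots,L_t(y)$ of integer linear forms to obtain a matrix $A(y)$. Put $Q_j(y)=L_j(y)z(y)$. Let $G_A$ be the torsion-free group of class 2 with commutator matrix
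$$\begin{pmatrix}0&A^{\mathsf T}\\-A&0\end{pmatrix}.$$
It has $d(G_A)=d$, and its Hirsch length is $m+d$ plus the number of rows of $A$.

**Lemma 5.1.** Suppose that the $Q_j$ define a smooth subscheme $V\subset\mathbb P^{d-1}_{\mathbb Q}$ of pure dimension $e$. Then for almost all $p$, with $Y=q^{-s}$,
$$\zeta_{G_A,K}=\frac{1-Y^m}{1-q^dY^m}+\#V(\mathbb F_q)\,\frac{(q-1)(1-Y)Y^{m-1}}{(1-q^{e+1}Y^{m-1})(1-q^dY^m)}.$$

*Proof.* Let $y\in\mathcal O_K^d$ be primitive. By Nakayama's lemma, the rows of $A_0(y)$ generate the annihilator of the primitive vector $z(y)$. So the elementary divisors of $A(y)$ are $1,\dots,1,\pi^\nu$, where $\nu=\min_jv(Q_j(y))$.

In (4.1) we have $\mathrm S=1$. For $N\ge1$, the class of $x=\pi^{-N}y$ modulo $\mathcal O_K^d$ therefore contributes
$$Y^{mN-\min(\nu,N)}=Y^{mN}\Bigl(1+(1-Y)\sum_{j=1}^{\min(\nu,N)}Y^{-j}\Bigr).$$
There are $(q^d-1)q^{d(N-1)}$ primitive vectors modulo $\pi^N$. The punctured cone over $V$ is smooth of dimension $e+1$. So for $1\le j\le N$, the number of them with $\nu\ge j$ is
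$$(q-1)\,\#V(\mathbb F_q)\,q^{(e+1)(j-1)+d(N-j)}.$$
Adding the term 1 for $N=0$ and summing the geometric series gives the formula. ∎

We use two choices of $A_0$.

**Quadrics.** Let $m=d\ge2$. Take as rows of $A_0$ the $2d-3$ linear forms in $z$ given by
$$\sum_{i<j,\ i+j=k}(y_iz_j-y_jz_i),\qquad3\le k\le2d-1.$$
They vanish at $z=y$. If $z$ is independent of $y$, subtract a multiple of $y$ so that the first nonzero coordinates $y_a$ and $z_b$ have $a\ne b$. The form with $k=a+b$ then takes the value $\pm y_az_b\ne0$. So we may take $z(y)=y$, and the $Q_j$ can be arbitrary quadrics.

After a Veronese embedding, any two smooth projective varieties $V,V'$ of pure dimension $e$ are cut out scheme-theoretically by quadrics in the same projective space. Adding zero rows makes the two Hirsch lengths equal. By Lemma 5.1, for almost all $p$ the two zeta functions agree exactly when $\#V(\mathbb F_p)=\#V'(\mathbb F_p)$. This proves one direction of (a).

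For the first example in (b), choose distinct primes $\ell_1,\dots,\ell_n$. Define $V\subset\mathbb P^n$ by $y_i^2=\ell_iy_{n+1}^2$ for $i\le n$, and define $V'=\emptyset$ by $y_1^2=\dots=y_{n+1}^2=0$. Using $n+1$ additional rows in both cases gives Hirsch length $5n+2$. Up to a finite set, the zeta functions differ exactly at the primes that split completely in $\mathbb Q(\sqrt{\ell_1},\dots,\sqrt{\ell_n})$. Hence $\delta=2^{-n}$.

**Binary forms.** Let $d=2$, and take the rows $y_1z_{i+1}-y_2z_i$ for $1\le i<m$. Then $z(y)=(y_1^{m-1},y_1^{m-2}y_2,\dots,y_2^{m-1})$, and the $Q_j$ can be arbitrary binary forms of degree $m$.

Compare $(Q_1,Q_2)=(Q,0)$, where $Q$ defines a cyclic number field of degree $m$, with $(y_1^m,y_2^m)$. Both groups have Hirsch length $2m+3$, and $\delta=1/m$. This completes (b).

### 5.2. From groups to varieties

Let $G$ be finitely generated nilpotent. By Hironaka's theorem, the class of any $\mathbb Q$-variety is an integer combination of classes of smooth projective varieties. So Theorem D gives
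$$\zeta_{G,K}=\sum_iN_{V_i}(q)\,W_i(q,Y)$$
for almost all $p$, with $W_i$ admissible and $V_i$ smooth projective of pure dimension $e_i$.

We use two known facts. First, an identity of this shape that holds for all $q=p^f$ with $f\ge1$ also holds for $f=-1$ [Ro15, Lemma 5.1]. Here $N_{V_i}(p^{-1})=p^{-e_i}N_{V_i}(p)$ by Poincaré duality. Second, the functional equation of [SV14, Thm A] holds for any such formula [Ro15, §5]. That is, for almost all $p$,
$$\sum_ip^{-e_i}N_{V_i}(p)\,W_i(p^{-1},Y^{-1})=p^{d(G)}\,\zeta_{G,p}.\tag{5.1}$$

The constant term of $\zeta_{G,K}$ is $\sum_iN_{V_i}(q)W_i(q,0)=1$. Apply the first fact to this identity, and let $Y\to\infty$ in (5.1). This shows that the rational function $\zeta_{G,p}$ tends to $p^{-d(G)}$. So if $d(G_1)\ne d(G_2)$, the set of agreement is finite. In that case take $V$ to be one point and $V'$ two points.

Now suppose that $d(G_1)=d(G_2)$. Use a common list of varieties $V_i$ for both groups. After clearing denominators, write the differences of the corresponding rational functions as $\sum_{j\ge0}u_{ij}(X)Y^j$ with $u_{ij}\in\mathbb Z[X]$. Put
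$$\alpha_j(p)=\sum_iN_{V_i}(p)\,u_{ij}(p),\qquad\alpha_j^*(p)=\sum_ip^{-e_i}N_{V_i}(p)\,u_{ij}(p^{-1}).$$
For almost all $p$, agreement at $p$ is equivalent to the vanishing of all $\alpha_j(p)$. By (5.1), it is also equivalent to the vanishing of all $\alpha_j^*(p)$.

There is an integer $b\ge1$ such that, for large $p$, each of these numbers is zero or has absolute value in $[p^{-b},p^b]$. For large $p$, agreement is therefore equivalent to the vanishing of the single number
$$\beta(p)=\sum_j\Bigl(p^{3b(j+1)}\alpha_j(p)+p^{-3b(j+1)}\alpha_j^*(p)\Bigr),$$
because the nonzero term with the largest displayed exponent dominates the others.

Put $w_i=\sum_jX^{3b(j+1)}u_{ij}$. For a large integer $k$,
$$p^k\beta(p)=\sum_iN_{V_i}(p)\,\tilde w_i(p),\qquad\tilde w_i=X^kw_i(X)+X^{k-e_i}w_i(X^{-1})\in\mathbb Z[X].$$
These polynomials are palindromic: $\tilde w_i(X)=X^{n_i}\tilde w_i(X^{-1})$ with $n_i=2k-e_i$.

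Every integer polynomial satisfying $w(X)=X^nw(X^{-1})$ is an integer combination of the point-counting polynomials of $\mathbb P^a\times\mathbb P^{n-a}$ for $0\le a\le n/2$. Indeed, their coefficients of $X^j$ for $0\le j\le n/2$ form the matrix $(\min(a,j)+1)_{a,j}$, which has determinant 1.

Thus $p^k\beta(p)$ is an integer combination of the point counts of the varieties $V_i\times\mathbb P^a\times\mathbb P^{n_i-a}$. All of them are smooth projective of pure dimension $2k$. Let $V$ be the disjoint union of the terms with positive coefficients and $V'$ that of the terms with negative coefficients, taken with multiplicity. Then
$$p^k\beta(p)=\#V(\mathbb F_p)-\#V'(\mathbb F_p)$$
for almost all $p$. This completes the proof of Theorem C. ∎
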